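# Large deviations from the circular law in the sparse regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n\times n$ matrix with i.i.d. real or complex entries $w_{ij}/\sqrt{np}$, where the $w_{ij}$ are bounded with variance of order $p$, and where $p\to0$ and $np\to\infty$. Under an anti-concentration assumption, we prove a large deviations principle with speed $n^2p$ for the empirical measure of the complex eigenvalues of $X$. The rate function is an entropy minimised over variance profiles, and is finite only on rotation invariant measures. The result covers heavy-tailed matrices of index $\alpha\in(0,2)$ with a bounded density, truncated at any level $1\ll M\ll n^{1/\alpha}$. It also covers directed Erdős–Rényi graphs of diverging mean degree in an arbitrarily weak dense noise.

## 1. Introduction and main result

### 1.1. Setup and main result

Fill an $n\times n$ matrix $X$ with independent centred Gaussian variables of variance $1/n$. Its empirical spectral measure $\mu_X:=\frac1n\sum_i\delta_{\lambda_i}$ converges to the circular law, the uniform distribution on the unit disc. How unlikely is it that $\mu_X$ resembles another measure? For Gaussian entries the eigenvalues have an explicit joint density, which yields a large deviations principle (LDP) with speed $n^2$ [BZ, PH]. The circular law is universal [TV], and it persists for sparse matrices [RT]. Its large deviations beyond the Gaussian case, on the other hand, are an open problem, recalled recently in [XZ] and [Han].

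We solve this problem in the sparse regime, for the following class of matrices.

**Definition 1.1** (Diffuse sparse matrix). Let $\mathbb K\in\{\mathbb R,\mathbb C\}$, and let $p=p_n$ satisfy $p\to0$ and $np\to\infty$. Let $(w_{ij})_{i,j\in[n]}$ be i.i.d. copies of a $\mathbb K$-valued variable $w$ whose law depends on $n$. We call $X:=(w_{ij}/\sqrt{np})$ a *diffuse sparse matrix* if the following two conditions hold.

**(A1)** The variable $w$ is bounded uniformly in $n$, $|\mathbb Ew|^2=o(p)$, and for every $\theta\in\mathbb R$ there is a finite limit
$$L(\theta):=\lim_{n\to\infty}p^{-1}\big(\mathbb Ee^{\theta|w|^2}-1\big).$$

**(A2)** There is $\kappa\in(0,1]$ such that, for $n$ large, $w$ has a density on $\mathbb K$ bounded by $p^{-1/\kappa}$, and
$$\mathbb Ee^{-\lambda|w-a|^2}\le1-\kappa\min(p\lambda^\kappa,1),\qquad a\in\mathbb K,\ \lambda\ge1 .$$

By (A1), a row contains on average $O(np)$ entries $w_{ij}$ of order one. Condition (A2) asks that the other entries fluctuate at small scales instead of being exactly zero.

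The deviations of $\mu_X$ will come from changes of the variance profile. Let $\mathcal W$ be the set of integrable kernels $W:[0,1]^2\to[0,\infty)$, with no symmetry requirement. For an $n\times n$ matrix $M$, $z\in\mathbb C$ and $\eta>0$, set
$$U_M(z):=\frac1n\log|\det(M-z)|,\qquad U_M^\eta(z):=\frac1{2n}\log\det\big((M-z)^*(M-z)+\eta^2\big),$$
so that $\mu_M=\frac1{2\pi}\Delta U_M$. For $W\in\mathcal W$, let $Y_n^W$ have independent centred circular complex Gaussian entries. The variance of its $(i,j)$ entry is $1/n$ times the average of $W$ on $(\frac{i-1}n,\frac in]\times(\frac{j-1}n,\frac jn]$.

**Definition 1.2** (Circular law of a kernel). For $W\in\mathcal W$, let
$$\Phi_W(z,\eta):=\lim_{n\to\infty}\mathbb E\,U^\eta_{Y_n^W}(z),\qquad \mu_W:=\frac1{2\pi}\Delta\Big(\lim_{\eta\downarrow0}\Phi_W(\cdot,\eta)\Big).$$

We check in Section 2 that $\mu_W$ is a well-defined rotation invariant probability measure. When $W$ is a positive step kernel, $\mu_W$ is the inhomogeneous circular law of [CHNR, AEK]. In that case $\mu_W(|z|\le s)=1-\langle q,W\tilde q\rangle$, where $(q,\tilde q)$ is the limit as $\eta\downarrow0$ of the positive solution of
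$$q=\frac{\eta+W^{\mathsf T}q}{s^2+(\eta+W\tilde q)(\eta+W^{\mathsf T}q)},\qquad \tilde q=\frac{\eta+W\tilde q}{s^2+(\eta+W\tilde q)(\eta+W^{\mathsf T}q)}.$$
The proofs do not use this description.

Finally, let $h_L(u):=\sup_{\theta\in\mathbb R}\{\theta u-L(\theta)\}$ and
$$H(W):=\int_{[0,1]^2}h_L(W),\qquad I_L(\mu):=\inf\{H(W):W\in\mathcal W,\ \mu_W=\mu\}.$$
Our main result is the following.

**Theorem 1.3.** *Let $X$ be a diffuse sparse matrix. Then $\mu_X$ satisfies a LDP in $\mathcal P(\mathbb C)$, for the weak topology, with speed $n^2p$ and good rate function $I_L$. The infimum defining $I_L(\mu)$ is attained whenever it is finite.*

We single out two families of examples.

**Theorem 1.4.** *The conclusion of Theorem 1.3 holds in the following two cases.*

1. *(Truncated heavy tails.) Let $\xi$ have a bounded density on $\mathbb K$, with $\mathbb P(|\xi|>t)\sim t^{-\alpha}$ for some $\alpha\in(0,2)$. Let $1\ll M\ll n^{1/\alpha}$, and let the entries of $\sqrt{nM^{2-\alpha}}\,X$ be i.i.d. with the law of $\xi$ conditioned on $|\xi|\le M$. Here $p=M^{-\alpha}$ and*
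$$L(\theta)=\alpha\int_0^1(e^{\theta t^2}-1)\,t^{-1-\alpha}dt .$$

2. *(Noisy directed graphs.) Let $X=(A\circ\Xi)/\sqrt{np}+\sigma G/\sqrt n$, where $\sigma>0$ is fixed, $1\ll np\ll n$, and $A,\Xi,G$ are independent matrices with i.i.d. entries in $\mathbb K$. The entries of $\Xi$ are Bernoulli$(p)$. Those of $A$ have a fixed bounded law, for instance $A_{ij}\equiv1$. Those of $G$ have a fixed bounded law with mean zero, variance one and a bounded density. Here*
$$L(\theta)=\sigma^2\theta+\mathbb Ee^{\theta|A_{11}|^2}-1 .$$

The rate function identifies the typical behaviour.

**Lemma 1.5.** *$I_L(\mu)=0$ if and only if $\mu$ is the uniform law on the centred disc of radius $\sqrt{L'(0)}$.*

**Remark 1.6.**

1. If $L$ is not linear, the uniform law on the disc of radius $\sqrt s$ has rate in $(0,h_L(s)]\subset(0,\infty)$ for every $s>L'(0)$. So $n^2p$ is the correct speed. In the first example it equals $n^2M^{-\alpha}$, which takes every order strictly between $n$ and $n^2$.
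2. Only rotation invariant measures have finite rate, even when the entries are real. For the Ginibre ensembles, in contrast, breaking rotation invariance costs no higher speed than a radial deviation.
3. Condition (A2) excludes atoms. We therefore do not treat $\sigma=0$ in the second example, and we do not know whether the theorem holds there. Sections 2 to 4 use only (A1), so they do give the LDP for $U_X^\eta$ in that case. Entries with a fixed law, for which the speed would be $n^2$, are also outside our scope.

### 1.2. Related work

The starting point of this paper is Augeri's LDP for sparse Wigner matrices [Au]. She observed that when $p\ll1$, the off-diagonal part of the quadratic form in the Schur complement formula is negligible at the exponential scale $n^2p$. The spectrum is then governed by the kernel of squared entries, whose deviations can be analysed in cut norm as in [CV]. Sections 3 and 4 carry this idea over to $X-z$. Other LDPs for non-integrable Hermitian models concern stretched exponential entries [BCa] and Lévy matrices [BGM]. The typical spectrum of non-Hermitian Lévy matrices is described in [BCC], and general variance profiles are studied in [CHNR, HS].

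Hermitian arguments stop short of complex eigenvalues, because $U_X$ is not a continuous function of the singular value distribution of $X-z$. Proofs of the circular law handle this by bounding the least singular value at a fixed $z$, see [BCh]. Such bounds cannot hold with probability $1-e^{-n^2p}$. Already for Gaussian entries, the least singular value is below $e^{-\varepsilon n}$ with probability $e^{-O(n)}$.

The closest non-Hermitian result is due to Han [Han]. For a fixed subgaussian law with bounded density, he shows that the spectral radius is at most $1-\varepsilon$ with probability at most $e^{-cn^2}$. Section 6 shares two ingredients with his proof: the decomposition of the matrix into a core and a border, and a Gaussian comparison for the Arnoldi iteration. Lemma 6.3 uses a crude form of the latter. We need in addition a local lower bound on the determinant, exact to exponential order, which remains valid when the singular values are atypical. This comes from the resampling argument of Lemma 6.4, a relative of the change of variables in [EKS]. The use of distances to spans of rows and of truncated products of singular values in Section 5 follows [TV, SSS].

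### 1.3. Outline of the proof

Let $W_n$ be the kernel equal to $|w_{ij}|^2/p$ on the cell $(i,j)$. We show that $W\mapsto\Phi_W$ is continuous in cut norm (Section 2) and deduce a LDP for $\Phi_{W_n}$ (Section 3). We then prove that $U_X^\eta$ and $\Phi_{W_n}(\cdot,\eta)$ are exponentially equivalent (Section 4). To do so we replace the rows of $X$ one at a time by Gaussian rows. This makes the errors adapted, so the dependent Bennett inequality of [Au] is not needed.

It remains to remove $\eta$. Let
$$r:=\lceil np^{1/2}\rceil,$$
and let $\Pi(z)$ be the product of the $n-r$ largest singular values of $X-z$. Section 5 shows that $\Pi(z)\ge e^{n(U_X^\eta(z)-\varepsilon)}$ with overwhelming probability. The last $r$ singular values cannot be controlled at a given point. We prove instead, in Section 6, that $|\det(X-z)|\ge e^{-\varepsilon n}\Pi(z_0)$ *somewhere* in every small disc around $z_0$. The gain comes from the fact that a polynomial which is small on a whole disc satisfies many linear constraints. Since $U_X$ is subharmonic and $U_X\le U_X^\eta$, this forces the two functions to be close in $L^1_{\rm loc}$ (Section 7).

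### 1.4. Notation

We write $d:=np$ and $\beta:=\dim_{\mathbb R}\mathbb K$. By (A1), we may fix $C_0$ with $|w|^2\le C_0$ and $\mathbb E|w|^2\le C_0p$.

We denote by $\pi_j(M)$ the product of the $j$ largest singular values of $M$, and by $P_E$ the orthogonal projection on $E$. The volume $\operatorname{vol}(x_1,\dots,x_j)$ is the square root of the Gram determinant. Spans are taken over $\mathbb C$. By the AM–GM inequality,
$$\textstyle\sum_{i\le j}a_i^2=O(n)\ \text{ and }\ j=o(n)\quad\Longrightarrow\quad\prod_{i\le j}|a_i|\le e^{o(n)}.\tag{1.1}$$

The cut norm is $\|W\|_\square:=\sup|\int f(x)W(x,y)g(y)\,dx\,dy|$, the supremum being over measurable $f,g:[0,1]\to[0,1]$. We identify a non-negative $N\times N$ matrix with a kernel constant on the cells of the uniform grid, and call it a *grid kernel*. A *step kernel* is constant on the products of the intervals of a finite partition of $[0,1]$.

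## 2. The potential of a kernel

Write $\Phi_W^{(n)}(z,\eta):=\mathbb EU^\eta_{Y_n^W}(z)$.

**Lemma 2.1.** *For every $W\in\mathcal W$, $\Phi_W^{(n)}$ converges locally uniformly on $\mathbb C\times(0,\infty)$. Moreover:*

1. *$|\Phi^{(n)}_W-\Phi^{(n)}_{W'}|(z,\eta)\le\|W-W'\|_\square/(2\eta^2)$, and the same holds for $\Phi$.*
2. *$\Phi_W$ is non-decreasing in $\eta$. In $z$ it is radial, subharmonic and $(2\eta)^{-1}$-Lipschitz, and*
$$\log|z|\le\Phi_W(z,\eta)\le\tfrac12\log\Big(|z|^2+\eta^2+\int W\Big).$$
3. *If $W$ is a grid kernel, $\Phi_W$ is unchanged by a simultaneous permutation of its rows and columns.*

*Proof.* For $B=Y-z$, put $R=(B^*B+\eta^2)^{-1}$ and $\tilde R=(BB^*+\eta^2)^{-1}$. Direct differentiation gives
$$\partial_{B_{ij}}\partial_{\bar B_{ij}}\log\det(B^*B+\eta^2)=\eta^2\tilde R_{ii}R_{jj}.$$
Interpolate the variances linearly between $W'$ and $W$. By Gaussian integration by parts, the derivative of $\Phi^{(n)}$ along this path is $(2\eta^2)^{-1}\mathbb E\int f(W-W')g$. Here $f$ and $g$ are the step functions with values $\eta^2\tilde R_{ii}$ and $\eta^2R_{jj}$, which lie in $[0,1]$. This proves (1) at finite $n$.

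If $W$ is a step kernel, Wick's formula shows that $\frac1n\mathbb E\operatorname{Tr}(B^*B)^k$ converges to a limit bounded by $C^k$ (see [Sh]). Hence $\Phi_W^{(n)}$ converges. By (1) and density, it converges for all $W\in\mathcal W$. The convergence is locally uniform, since $U^\eta_M(z)$ is $(2\eta)^{-1}$-Lipschitz in $z$ and $0\le\partial_\eta U_M^\eta\le1/\eta$.

By the Cauchy–Binet formula, $2nU_M^\eta$ is the logarithm of a sum of squared moduli of polynomials in $z$, so it is subharmonic. The law of $Y_n^W$ is invariant under multiplication by a phase, so $\Phi_W$ is radial. The lower bound in (2) then follows from Jensen's formula, and the upper bound from the concavity of the logarithm. Finally, (3) holds for $\Phi^{(n)}$ whenever $n$ is a multiple of the size of the grid. ∎

By (2), $\Phi_W(\cdot,\eta)$ and its decreasing limit as $\eta\downarrow0$ are subharmonic and equal to $\log|z|+o(1)$ at infinity. Therefore $\mu_{W,\eta}:=\frac1{2\pi}\Delta\Phi_W(\cdot,\eta)$ and $\mu_W$ are rotation invariant probability measures, and $\mu_{W,\eta}\to\mu_W$ as $\eta\downarrow0$.

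Let $\mathcal X:=\{\Phi_W:W\in\mathcal W\}$, with the usual metric of locally uniform convergence. By (1), the map $W\mapsto\Phi_W$ is uniformly continuous for the cut norm.

## 3. Complexity and large deviations of the kernels $W_n$

The arguments of this section are directed versions of those of [FK, LS, CV, Au]. Let
$$\operatorname{Ent}(W):=\int(W\log W-W+1).$$
By Young's inequality, for every measurable $E\subset[0,1]^2$ and $\theta>0$,
$$\int_EW\le\frac{\operatorname{Ent}(W)+|E|e^\theta}{\theta}.\tag{3.1}$$
In particular, the level sets of $\operatorname{Ent}$ are uniformly integrable. If $W$ is an $N\times N$ grid kernel and $\mathcal P$ is a partition of $[N]$, we denote by $W_{\mathcal P}$ the average of $W$ over the blocks of $\mathcal P\times\mathcal P$.

**Lemma 3.1.** *For all $k_0,T,\varepsilon>0$ there is $k$ with the following property. Let $W$ be a grid kernel such that $\operatorname{Ent}(W_{\mathcal P})\le T$ for every $\mathcal P$ with at most $k$ parts. Then every partition with at most $k_0$ parts has a refinement $\mathcal P$, with at most $k$ parts, such that $\|W-W_{\mathcal P}\|_\square\le\varepsilon$.*

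*Proof.* Suppose that $\|W-W_{\mathcal P}\|_\square>\varepsilon$. Refine $\mathcal P$ by two sets attaining the cut norm. The new partition $\mathcal P'$ has at most four times as many parts, and $\|W_{\mathcal P'}-W_{\mathcal P}\|_1>\varepsilon$. By Pinsker's inequality and (3.1),
$$\operatorname{Ent}(W_{\mathcal P'})-\operatorname{Ent}(W_{\mathcal P})=\int W_{\mathcal P'}\log\frac{W_{\mathcal P'}}{W_{\mathcal P}}\ge\frac{\varepsilon^2}{2(T+e)}.$$
The procedure therefore stops after at most $2T(T+e)/\varepsilon^2$ steps. ∎

Let $\mathcal R(T,\varepsilon,k)$ be the event that, for some partition $\mathcal P$ of $[n]$ with at most $k$ parts, $V=(W_n)_{\mathcal P}$ satisfies $\operatorname{Ent}(V)\le T$ and $\|W_n-V\|_\square\le\varepsilon$.

**Proposition 3.2.** *For every $t>0$ there is $T$ such that $H\le t$ implies $\operatorname{Ent}\le T$, and such that for every $\varepsilon>0$ there is $k$ with*
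$$\limsup_{n\to\infty}\frac1{n^2p}\log\mathbb P\big(\mathcal R(T,\varepsilon,k)^c\big)\le-t.$$

*Proof.* By convexity, $\mathbb Ee^{\theta|w|^2/C_0}-1\le p(e^\theta-1)$ for $\theta\ge0$. Hence $L(\theta/C_0)\le e^\theta-1$.

For a kernel $V$, set $\theta_V:=\lfloor\log^+(V/C_0)\rfloor$ and consider the condition
$$\int\big(\theta_VV/C_0-e^{\theta_V}+1\big)\le t.\tag{3.2}$$
The integrand is at least $(V/C_0)(\log^+(V/C_0)-2)$, so (3.2) implies $\operatorname{Ent}(V)\le T$ for some $T=T(t)$. The integrand is also at most $h_L(V)$, which gives the first claim.

For a deterministic $n\times n$ grid kernel $\theta$, Chernoff's inequality gives
$$\mathbb P\Big(\int(\theta W_n/C_0-e^\theta+1)>t\Big)\le e^{-tn^2p}.$$
When $V=(W_n)_{\mathcal P}$ and $\mathcal P$ has at most $k$ parts, there are at most $k^n(1+\log(1/p))^{k^2}=e^{O(n)}$ possibilities for $\theta_V$. Thus (3.2) holds for all such $\mathcal P$, except with probability $e^{-tn^2p+O(n)}$. We conclude with Lemma 3.1, since $np\to\infty$. ∎

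Let $\Theta_j$ be finite sets containing $0$ and increasing to $\mathbb Q$. Define
$$H_j(W):=\int\max_{\theta\in\Theta_j}\{\theta W-L(\theta)\}.$$
Each $H_j$ is continuous on $L^1$, and $H_j\uparrow H$.

**Lemma 3.3.** *If $\sup_i\operatorname{Ent}(V_i)<\infty$, there is $W\in\mathcal W$ such that, along a subsequence, $\Phi_{V_i}\to\Phi_W$ and $H_j(W)\le\liminf_iH_j(V_i)$ for every $j$.*

*Proof.* Averaging does not increase $\operatorname{Ent}$ or $H_j$. After averaging on a fine grid, we may thus assume that each $V_i$ is a grid kernel.

Lemma 3.1 gives nested partitions $\mathcal P_{i,\ell}$, $\ell\le i$, with at most $k_\ell$ parts, such that $V_{i,\ell}:=(V_i)_{\mathcal P_{i,\ell}}$ is within $1/\ell$ of $V_i$ in cut norm. By Lemma 2.1(3), we may assume that all parts are intervals. By uniform integrability, along a subsequence the endpoints of these intervals converge and $V_{i,\ell}\to V_{\infty,\ell}$ in $L^1$, for every $\ell$.

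The sequence $(V_{\infty,\ell})_\ell$ is a uniformly integrable martingale. Let $W$ be its limit in $L^1$. Then $\|V_i-W\|_\square\to0$, and
$$H_j(W)=\lim_\ell\lim_iH_j(V_{i,\ell})\le\liminf_iH_j(V_i).\qquad∎$$

**Proposition 3.4.** *The sequence $\Phi_{W_n}$ satisfies a LDP in $\mathcal X$ with speed $n^2p$ and good rate function $\tilde H(\Phi):=\inf\{H(W):\Phi_W=\Phi\}$. The infimum is attained when finite.*

*Proof.* Compactness of the level sets and attainment follow from Lemma 3.3 and the first claim of Proposition 3.2.

*Upper bound.* Let $F\subset\mathcal X$ be closed, let $0<t<\inf_F\tilde H$, and take $T$ from Proposition 3.2. There is $j$ such that $H_j(V)>t$ whenever $\operatorname{Ent}(V)\le T$ and $\Phi_V$ is within $1/j$ of $F$. Otherwise, Lemma 3.3 would produce $W$ with $\Phi_W\in F$ and $H(W)\le t$.

For $\varepsilon$ small, the event $\{\Phi_{W_n}\in F\}\cap\mathcal R(T,\varepsilon,k)$ therefore implies $\int(\theta W_n-L(\theta))>t$ for some $\Theta_j$-valued $\theta$ constant on the blocks of a partition with at most $k$ parts. There are $e^{O(n)}$ such $\theta$. By Chernoff's inequality and (A1), each contributes a probability at most $e^{-(t-o(1))n^2p}$.

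*Lower bound.* The functions $p^{-1}(\mathbb Ee^{\theta|w|^2}-1)$ have locally uniformly bounded second derivatives. So $L$ is $C^1$, and their derivatives converge to $L'$.

Let $H(W)<\infty$. Then $W$ takes its values in the closure of the interval $L'(\mathbb R)$. Average $W$ on a fine grid and take a convex combination with the constant $L'(0)$. This does not increase $H$ and changes $W$ arbitrarily little in $L^1$. We may thus assume that $W=L'(\theta)$ for a step function $\theta$.

Let $\mathbb Q$ have density proportional to $\exp\big(\sum\theta(\frac in,\frac jn)|w_{ij}|^2\big)$ with respect to $\mathbb P$. Under $\mathbb Q$, the $|w_{ij}|^2$ are independent and bounded, with means $p(W(\frac in,\frac jn)+o(1))$. Bernstein's inequality and a union bound over $4^n$ pairs of sets give $\mathbb Q(\|W_n-W\|_\square\le\varepsilon)\to1$. On this event,
$$\log\frac{d\mathbb Q}{d\mathbb P}\le n^2p\big(H(W)+C_\theta\varepsilon+o(1)\big).$$
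The lower bound follows by letting $\varepsilon\to0$. ∎

## 4. An exponential equivalent

**Proposition 4.1.** *For all $z\in\mathbb C$ and $\eta,\varepsilon>0$,*
$$\lim_{n\to\infty}\frac1{n^2p}\log\mathbb P\big(|U_X^\eta(z)-\Phi_{W_n}(z,\eta)|>\varepsilon\big)=-\infty.$$

Let $x_i$ be the $i$-th row of $X$, and $b_i$ the $i$-th row of $X-z$. The next lemma is the chaos estimate of [Au], adapted to our entries.

**Lemma 4.2.** *For every $\delta>0$ there is $\gamma_n\to\infty$ such that, for all $i$ and all Hermitian matrices $0\le R\le1$,*
$$\mathbb P\Big(\Big|b_iRb_i^*-\sum_j|X_{ij}|^2R_{jj}-|z|^2R_{ii}\Big|>\delta\Big)\le e^{-\gamma_nd}.$$

*Proof.* The quantity to bound is $x_iR^\circ x_i^*-2\operatorname{Re}(\bar z\,x_iRe_i)$, where $R^\circ$ is the off-diagonal part of $R$. Note that $\|R^\circ\|\le1$.

Let $x=x_i-\mathbb Ex_i$. Since $w$ is bounded with variance $O(p)$, we have $\mathbb Ee^{d\|x\|^2}\le e^{Cd}$. Also $\|\mathbb Ex_i\|^2=|\mathbb Ew|^2/p\to0$. So replacing $x_i$ by $x$ creates an error larger than $\delta/3$ only if $\|x\|$ exceeds a diverging threshold. This event has probability of the required order.

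A bounded centred real variable with variance $O(p)$ has log-Laplace transform at most
$$\min\big(Cps^2e^{C|s|},C|s|\big)\le C's^2/\log(1/p).$$
Hence, with $\gamma=c\log(1/p)$,
$$\mathbb Ee^{\operatorname{Re}(xy)}\le e^{\|y\|^2/(2\gamma d)},\qquad y\in\mathbb C^n.$$
The linear term therefore exceeds $\delta/3$ with probability at most $2e^{-c'\gamma d}$.

For the quadratic term, let $x'$ be an independent copy of $x$. The decoupling inequality [Ve, Section 6.1] states that $\mathbb Ef(xR^\circ x^*)\le\mathbb Ef(4\operatorname{Re}xR^\circ x'^*)$ for convex $f$. Taking $\theta=\pm d\sqrt{\gamma/8}$, we get
$$\mathbb Ee^{\theta xR^\circ x^*}\le\mathbb Ee^{8\theta^2\|x\|^2/(\gamma d)}=\mathbb Ee^{d\|x\|^2}\le e^{Cd}.$$
Since $|\theta|/d\to\infty$, Chernoff's inequality concludes the proof. ∎

*Proof of Proposition 4.1.* Fix $t>0$ and take $T$ from Proposition 3.2. Below, $C$ depends only on $T,z,\eta,C_0$. Let $\delta,\varepsilon'\in(0,1)$ and an integer $\ell\ge2$ be parameters, and let $k$ correspond to $\varepsilon'$ in Proposition 3.2.

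Let $\mathcal V_n$ be the set of $n\times n$ grid kernels $V$ with $\operatorname{Ent}(V)\le T+1$ and values in $n^{-1}\mathbb N\cap[0,C_0/p]$, which are constant on the blocks of a partition with at most $k$ parts. Then $\#\mathcal V_n=e^{O(n)}$. On $\mathcal R(T,\varepsilon',k)$ we have $\|X\|_{HS}^2\le Cn$, and rounding down gives $V\in\mathcal V_n$ with $\|W_n-V\|_\square\le2\varepsilon'$.

Fix $V\in\mathcal V_n$. Let $Y=Y_n^V$ be independent of $X$, and let $\tilde b_i$ be the rows of $Y-z$. Set
$$R_i:=\Big(\eta^2+\sum_{j<i}b_j^*b_j+\sum_{j>i}\tilde b_j^*\tilde b_j\Big)^{-1}.$$
Replacing the rows one at a time, the Schur complement formula gives
$$2n\big(U_X^\eta(z)-U_Y^\eta(z)\big)=\sum_i\big[\log(1+b_iR_ib_i^*)-\log(1+\tilde b_iR_i\tilde b_i^*)\big].\tag{4.1}$$
We compare the two quadratic forms with
$$m_i:=\sum_j|X_{ij}|^2(R_i)_{jj}+|z|^2(R_i)_{ii},\qquad\tilde m_i:=\frac1n\sum_jV_{ij}(R_i)_{jj}+|z|^2(R_i)_{ii}.$$

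*The rows of $X$.* Let $\mathcal N$ be the number of $i$ with $|b_iR_ib_i^*-m_i|>\delta$. Given $Y$, the matrix $R_i$ depends only on the earlier rows of $X$. By Lemma 4.2,
$$\mathbb P(\mathcal N\ge\delta n)\le2^ne^{-\delta\gamma_nnd}$$
for some $\gamma_n\to\infty$. By Markov's inequality and a union bound, $\mathbb E_Y\mathcal N\le2\delta n$ for all $V\in\mathcal V_n$, outside an event of probability at most $e^{-tn^2p}$.

Since $\log(1+s)\le\sqrt s$, both $\log(1+b_iR_ib_i^*)$ and $\log(1+m_i)$ lie in $[0,(\|x_i\|+|z|)/\eta]$. So outside this event, and if $\|X\|_{HS}^2\le Cn$, the Cauchy–Schwarz inequality gives
$$\mathbb E_Y\sum_i\big|\log(1+b_iR_ib_i^*)-\log(1+m_i)\big|\le Cn\sqrt\delta.\tag{4.2}$$

*The Gaussian rows.* Given $R_i$, the variable $\tilde b_iR_i\tilde b_i^*$ has mean $\tilde m_i$. The entries of $Y$ have variance at most $C_0/d$, so its conditional variance is at most $C_0d^{-1}\eta^{-4}(\frac1n\sum_jV_{ij}+2|z|^2)$. Thus
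$$\mathbb E_Y\sum_i|\tilde b_iR_i\tilde b_i^*-\tilde m_i|\le Cn/\sqrt d.\tag{4.3}$$

*The profiles.* Assume $\|W_n-V\|_\square\le2\varepsilon'$, and let $\rho_{ij}:=\eta^2(R_i)_{jj}\in[0,1]$. The difference $R_{i+1}-R_i$ is a sum of two rank one matrices of norm at most $\eta^{-2}$. Hence $\sum_j|\rho_{i+1,j}-\rho_{ij}|\le2$.

Split $[n]$ into $\ell$ intervals $I$ of length at most $2n/\ell$, and let $i_I$ be the first element of $I$. The set
$$J_I:=\Big\{j:\max_{i\in I}|\rho_{ij}-\rho_{i_Ij}|>\ell^{-1/2}\Big\}$$
has at most $4n\ell^{-1/2}$ elements. So the subset $E$ of $[0,1]^2$ corresponding to $\bigcup_II\times J_I$ has measure at most $4\ell^{-1/2}$. Replacing $\rho_{ij}$ by $\rho_{i_Ij}$ for $i\in I$, we obtain
$$\frac{\eta^2}n\sum_i|m_i-\tilde m_i|\le4\ell\varepsilon'+\ell^{-1/2}\int(W_n+V)+\int_E(W_n+V)\le C\Big(\ell\varepsilon'+\frac1{\log\ell}\Big).\tag{4.4}$$
In the last step we used $\int_EW_n\le\int_EV+2\ell\varepsilon'$, and (3.1) with $\theta=\frac12\log\ell$.

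*Conclusion.* By (4.1)–(4.4), outside an event of probability $e^{-(t-o(1))n^2p}$ there is $V\in\mathcal V_n$ with $\|W_n-V\|_\square\le2\varepsilon'$ and
$$|U_X^\eta(z)-\Phi_V^{(n)}(z,\eta)|\le C\big(\sqrt\delta+\ell\varepsilon'+1/\log\ell\big)+o(1).$$
After a permutation of $[n]$, $V$ is a step kernel on at most $k$ intervals with $\operatorname{Ent}(V)\le T+1$. Such kernels form a relatively compact subset of $L^1$. By Lemma 2.1, $\Phi_V^{(n)}(z,\eta)-\Phi_V(z,\eta)\to0$ uniformly on $\mathcal V_n$, and $|\Phi_V-\Phi_{W_n}|(z,\eta)\le C\varepsilon'$. Choose $\delta$ small, $\ell$ large, and then $\varepsilon'$ small. As $t$ is arbitrary, this ends the proof. ∎

## 5. The intermediate singular values

Recall that $r=\lceil np^{1/2}\rceil$ and $\Pi(z)=\pi_{n-r}(X-z)$.

**Proposition 5.1.** *For all $t,\varepsilon>0$ there is $\eta_0>0$ such that, for all $\eta\le\eta_0$, $z\in\mathbb C$ and $K>0$,*
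$$\limsup_{n\to\infty}\frac1{n^2p}\log\mathbb P\Big(\|X\|_{HS}^2\le Kn,\ \Pi(z)\le e^{n(U_X^\eta(z)-\varepsilon)}\Big)\le-t.$$

We use the restricted invertibility theorem in the following form [MSS, Section 3]. If $v_1,\dots,v_n\in\mathbb C^j$ satisfy $\sum v_lv_l^*=I$ and $s<j$, then some $s$ of these vectors have a Gram matrix bounded below by $(1-\sqrt{s/j})^2j/n$.

**Lemma 5.2.** *Let $T\ge1$, $\theta=Td$ and $a=1+1/\kappa$. There is $C=C(T,\kappa)\ge1$ such that the following holds for $n$ large. For every subspace $E\subset\mathbb C^n$ of dimension $j\ge r$ and every $y\in\mathbb C^n$, a row $x$ of $X$ satisfies*
$$\mathbb E\|P_E(x-y)\|^{-\theta}\le(Cn/j)^{a\theta}.$$

*Proof.* Apply restricted invertibility to the vectors $P_Ee_l$ with $s=\lfloor j/4\rfloor\ge j/5$, and let $S$ be the selected set of indices. Condition on the coordinates of $x$ outside $S$. Then there are constants $a_l\in\mathbb K$ such that
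$$\|P_E(x-y)\|^2\ge\frac{j}{4nd}\sum_{l\in S}|w_l-a_l|^2\ge\frac{j^2}{20n^2}\,\zeta,\qquad\zeta:=\frac1{sp}\sum_{l\in S}|w_l-a_l|^2.$$
We claim that
$$\mathbb P(\zeta\le\tau)\le\tau^\theta\quad\text{for all }\ \tau\le\tau_j:=\big(\kappa^2j/(20Tn)\big)^{2/\kappa}.\tag{5.1}$$
This gives $\mathbb E\zeta^{-\theta/2}\le2\tau_j^{-\theta/2}$, and hence the lemma.

For every $\lambda>0$, we have $\mathbb P(\zeta\le\tau)\le e^{\lambda sp\tau}\prod_{l\in S}\mathbb Ee^{-\lambda|w-a_l|^2}$. Note also that $s\gg d\log(1/p)$.

If $\tau\le p^{4/\kappa}$, take $\lambda=1/(p\tau)$. The bound on the density gives
$$\mathbb P(\zeta\le\tau)\le(p^{-1/\kappa}\tau^{1/2})^s\le\tau^{s/4}\le\tau^\theta.$$

If $p^{4/\kappa}\le\tau\le\tau_j$, take $\lambda=1/\tau$. By (A2),
$$\mathbb P(\zeta\le\tau)\le\exp\Big(-\frac{\kappa s}2\min(p\tau^{-\kappa},1)\Big).$$
On the one hand, $\kappa s/2\ge\theta\log(1/\tau)$ for $n$ large. On the other hand, the definition of $\tau_j$ gives
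$$\frac{\kappa s}2\,p\tau^{-\kappa}\ge\frac{2\theta}\kappa\,\tau^{-\kappa/2}\ge\theta\log(1/\tau).$$
This proves (5.1). ∎

*Proof of Proposition 5.1.* For $J\subset[n]$, let $V_J$ be the volume of the rows of $X-z$ with indices outside $J$. Expanding in principal minors,
$$e^{2nU_X^\eta(z)}=\sum_J\eta^{2|J|}V_J^2\le(1+\eta)^n\max_J\eta^{|J|}V_J^2.$$
Assume $\eta\le\min(\varepsilon,1)$. On the event of the statement, there is then $J$ with
$$\Pi(z)\le e^{-\varepsilon n/2}\eta^{|J|/2}V_J.\tag{5.2}$$
If $|J|\le r$, then $V_J\le\pi_{n-|J|}(X-z)\le e^{o(n)}\Pi(z)$ by (1.1). Since $\Pi(z)>0$ almost surely, this contradicts (5.2). So $k:=|J|>r$.

Fix such a $J$. Reveal the rows outside $J$, and then $k-r$ rows of $J$ one after the other. Let $D_j$, $r<j\le k$, be the distance of a new row to the span of the $n-j$ rows revealed before it. Then $V_J\prod_jD_j\le\Pi(z)$.

Take $\theta=Td$ with $T=\max(1,4t/\varepsilon)$. By Lemma 5.2 and Markov's inequality, (5.2) has probability at most
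$$\Big[e^{-\varepsilon n/2}\,\eta^{k/2}\Big(\frac{(Cn)^k}{k!}\Big)^a\Big]^\theta\le\exp\Big(\theta n\big(aC\eta^{1/(2a)}-\varepsilon/2\big)\Big).$$
For $\eta$ small this is at most $e^{-\theta\varepsilon n/4}\le e^{-tn^2p}$. A union bound over the $2^n$ sets $J$ ends the proof. ∎

## 6. The smallest singular values

Set $m:=2\lceil np^{1/4}\rceil$, so that
$$d\ll r,\qquad r\log(1/p)\ll m,\qquad m\log(1/p)\ll n.\tag{6.1}$$
In particular $mn\gg n^2p$, and $\binom nj=e^{o(n)}$ uniformly in $j\le4m$.

**Proposition 6.1.** *Let $z_0\in\mathbb C\setminus\mathbb R$ and $\rho,\varepsilon,K>0$. For $n$ large,*
$$\mathbb P\Big(\|X\|_{HS}^2\le Kn,\ \max_{|z-z_0|\le\rho}|\det(z-X)|\le e^{-\varepsilon n}\Pi(z_0)\Big)\le e^{-\varepsilon mn/4}.$$

The proof uses only that the entries of $X$ are independent with densities bounded by $\Gamma:=n^{\beta/2}p^{-1/\kappa}$.

### 6.1. A chain of resolvent vectors

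Let $N=n-1$, and write
$$X=\begin{pmatrix}A&u\\v^{\mathsf T}&b\end{pmatrix},\qquad B:=A-z_0,\qquad\Omega:=\{\|A\|_{HS}^2+\|u\|^2\le Kn\},$$
where $A$ is $N\times N$.

Define nodes $\zeta_1,\dots,\zeta_{2m}$ all equal to $z_0$, except that $\zeta_1=\dots=\zeta_{m/2}=\bar z_0$ when $\mathbb K=\mathbb R$. Let $q_\ell(z):=\prod_{i\le\ell}(z-\zeta_i)$. In both cases, $q_m$ has coefficients in $\mathbb K$ and $|\det q_m(A)|=|\det B|^m$.

Set $y_\ell:=q_\ell(A)^{-1}u$, so that $y_0=u$. Almost surely these vectors are well defined and linearly independent. Put
$$\mathcal Y_\ell:=\operatorname{span}(y_1,\dots,y_\ell),\qquad\mathcal Z_\ell:=\operatorname{span}(y_0,\dots,y_\ell),\qquad D_\ell:=\pi_{N-\ell-1}(P_{\mathcal Z_\ell^\perp}B).$$
Note that $\mathcal Y_\ell=\{g(A)y_\ell:\deg g<\ell\}$.

**Lemma 6.2.** *For $m-1\le\ell<2m$, we have $B\mathcal Y_{\ell+1}=\mathcal Z_\ell$ and*
$$|\det B|\operatorname{dist}(y_{\ell+1},\mathcal Y_\ell)=D_\ell\operatorname{dist}(u,\mathcal Y_\ell).$$
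*Moreover, $D_\ell\ge e^{-o(n)}D_{m-1}$ on $\Omega$.*

*Proof.* We have $By_i=y_{i-1}+(\zeta_i-z_0)y_i$, and $\zeta_{\ell+1}=z_0$. So $B$ maps $\mathcal Y_{\ell+1}$ onto $\mathcal Z_\ell$, with a unitriangular matrix in the bases $(y_1,\dots,y_{\ell+1})$ and $(y_0,\dots,y_\ell)$. Hence
$$|\det B|=D_\ell\,\frac{\operatorname{vol}(y_0,\dots,y_\ell)}{\operatorname{vol}(y_1,\dots,y_{\ell+1})}.$$
Dividing both volumes by $\operatorname{vol}(y_1,\dots,y_\ell)$ gives the identity.

Since $\mathcal Z_\ell^\perp$ has codimension $\ell-m+1$ in $\mathcal Z_{m-1}^\perp$, we have $D_{m-1}\le D_\ell\,\pi_{\ell-m+1}(B)$. The last claim follows from (1.1). ∎

### 6.2. Two lower bounds

We bound from below the two factors on the right-hand side of this identity.

**Lemma 6.3.** $\ \mathbb P\big(\Omega,\ \operatorname{dist}(u,\mathcal Y_{2m})\le e^{-\varepsilon n/3}\big)\le e^{-\varepsilon n^2/6+o(n^2)}.$

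*Proof.* For $x\in\mathbb C^N$, let $\delta_j(x)$ be the distance from $A^jx$ to $\operatorname{span}(x,\dots,A^{j-1}x)$. Let $f_1,f_2,\dots$ be the Gram–Schmidt orthonormalisation of $x,Ax,\dots$. Then
$$\delta_j(x)=\|x\|\,h_1\cdots h_j,\qquad h_i:=\operatorname{dist}\big(Af_i,\operatorname{span}(f_1,\dots,f_i)\big),$$
and $\sum h_i^2\le\|A\|_{HS}^2$. By (1.1), on $\Omega$,
$$\delta_j(x)\le e^{o(n)}\delta_i(x),\qquad0\le i\le j\le4m.\tag{6.2}$$

*Reduction to positive powers of $A$.* Let $k=2m$, and let $x$ be the component of $u$ orthogonal to $\mathcal Y_k$. Then $x=g(A)y_k$ for a monic $g$ of degree $k$, so $g(A)u=q_k(A)x$. Each $A^jg(A)$ is a monic polynomial in $A$ of degree $k+j$. Therefore, on $\Omega$,
$$\prod_{j<k}\delta_{k+j}(u)\le\operatorname{vol}\big(A^jg(A)u:\ j<k\big)\le\prod_{i\le k}\pi_k(A-\zeta_i)\prod_{j<k}\delta_j(x)\le\big(e^{o(n)}\|x\|\big)^k.$$
By (6.2), the event of the lemma thus implies $\delta_{4m}(u)\le\tau$, for a deterministic $\tau=e^{-\varepsilon n/3+o(n)}$.

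*Gaussian comparison.* Let $j=4m$, build the $f_i$ from $u$, and set $a_i:=Af_i$. Each $f_{i+1}$ is a function of $u,a_1,\dots,a_i$. Apply Fubini's theorem $j$ times. It shows that the density of $(a_1,\dots,a_j)$ given $u$ is the integral of the density of $A$ over the affine space $\{A:Af_i=a_i,\ i\le j\}$.

This integral factorises over the rows. By the Cauchy–Binet formula, the matrix $(f_1,\dots,f_j)$ has a $j\times j$ minor of modulus at least $\binom Nj^{-1/2}$. Solving for the corresponding coordinates, each row contributes at most $\Gamma^j\binom Nj^{\beta/2}$. So the joint density of $(u,a_1,\dots,a_j)$ is at most $\Gamma^{(j+1)N}\binom Nj^{\beta N/2}$.

On $\Omega$ we have $\|u\|^2+\sum\|a_i\|^2\le Kn$. On this set, the joint density is thus at most $e^{O(mn\log(1/p))}=e^{o(n^2)}$ times that of independent Gaussian vectors whose entries have variance $1/j$.

Under this Gaussian law, $h_0:=\|u\|,h_1,\dots,h_j$ are independent, and $\beta jh_i^2$ is a chi-square variable with $\beta(N-i)$ degrees of freedom. Hence $\mathbb Eh_i^{-N/2}\le(Cj/N)^{N/4}\le1$. By Markov's inequality, the Gaussian probability of $\{h_0\cdots h_j\le\tau\}$ is at most $\tau^{N/2}$. ∎

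The next lemma is the heart of the section. Define
$$F:=P_{\mathcal Z_{m-1}^\perp}B,\qquad D:=D_{m-1}=\pi_{N-m}(F),\qquad\Pi':=\pi_{N-m-r-1}(F).$$
These are functions of $(A,u)$ only. The idea is that conditioning on the chain $(y_1,\dots,y_m)$ tilts the law of $A$ by $D^{\beta m}$, which strongly penalises small values of $D$.

**Lemma 6.4.** $\ \mathbb P\big(\Omega,\ D\le e^{-\varepsilon n/3}\Pi'\big)\le e^{-\varepsilon mn/3+o(mn)}.$

*Proof.* Write $\mathcal Y=\mathcal Y_m$, $\mathcal Z=\mathcal Z_{m-1}=B\mathcal Y$ and $s=r+1$. Let $Q_1$ and $Q_2$ be $N\times(N-m)$ matrices whose columns are orthonormal bases of $\mathcal Z^\perp$ and $\mathcal Y^\perp$. Since $F$ vanishes on $\mathcal Y$, it has the same non-zero singular values as $Q_1^*BQ_2$. In particular,
$$D=|\det(Q_1^*BQ_2)|,\qquad|\det B|=D\,D^\circ,$$
where $D^\circ$ is the modulus of the determinant of $B:\mathcal Y\to\mathcal Z$.

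*Step 1: choice of the rows to resample.* Consider the polynomial $G\mapsto\det(Q_1^*(B+G)Q_2)$ on $N\times N$ matrices. It is affine in each row of $G$. Its homogeneous part of degree $s$ is
$$\operatorname{Tr}\big(\wedge^sQ_2\cdot\mathrm{Adj}\cdot\wedge^sQ_1^*\cdot\wedge^sG\big)=\sum_{|J|=|S|=s}c_{J,S}\det G_{J,S},$$
where $\mathrm{Adj}$ is the matrix of signed minors of order $N-m-s$ of $Q_1^*BQ_2$.

Let $c_J^2:=\sum_S|c_{J,S}|^2$. Since $\wedge^sQ_1$ and $\wedge^sQ_2$ are isometries,
$$\sum_Jc_J^2=\|\mathrm{Adj}\|_{HS}^2\ge\Pi'^2.$$
The event of the lemma therefore implies $D\le\tau c_J$ for some $J$, where $\tau=\binom Ns^{1/2}e^{-\varepsilon n/3}$.

The $c_{J,S}$ are the coefficients of top degree of our polynomial restricted to matrices $G$ supported on the rows $J$. So, for fixed $\mathcal Y$ and $\mathcal Z$, the number $c_J$ does not depend on the rows of $B$ indexed by $J$.

*Step 2: Gaussian rows.* Fix $J$. Let $\mathbb P_J$ be the law of $(A,u)$ when the entries of $A$ in the rows $J$ are replaced by independent Gaussian variables in $\mathbb K$ of variance $1/s$. On $\Omega$, by (6.1),
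$$\frac{d\mathbb P}{d\mathbb P_J}\le\big(C\,\Gamma s^{-\beta/2}\big)^{sN}e^{sKn}=e^{O(rn\log(1/p))}=e^{o(mn)}.\tag{6.3}$$

*Step 3: change of variables.* Let $\varphi$ be the density of $u$. Substitute $u=q_m(A)y$ with $y\in\mathbb K^N$. The Jacobian is $|\det B|^{\beta m}$, so for every event $\mathcal E$,
$$\mathbb P_J(\mathcal E)=\int_{\mathbb K^N}\mathbb E_J\Big[\varphi\big(q_m(A)y\big)\,(D^\circ)^{\beta m}D^{\beta m}\,\mathbf 1_{\mathcal E}\Big]dy.\tag{6.4}$$
Here the expectation is over $A$ alone, and $\mathcal Y=\operatorname{span}(y,Ay,\dots,A^{m-1}y)$.

Fix $y$, and let $\mathcal F$ be generated by $Ay,\dots,A^my$ and the rows of $A$ outside $J$. The restriction of $A$ to $\mathcal Y$ is $\mathcal F$-measurable. Hence so are $\mathcal Z$, $q_m(A)y$, $D^\circ$ and, by Step 1, $c_J$.

Reveal $Ay,A^2y,\dots,A^my$ successively. At each step the Gaussian rows are observed in a direction determined by the past. So, given $\mathcal F$, the rows $J$ of $AP_{\mathcal Y^\perp}$ are distributed as those of $GP_{\mathcal Y^\perp}$, where $G$ is a fresh Gaussian matrix with entries of variance $1/s$. Distinct multi-affine monomials in the entries of $G$ are orthogonal. Keeping those of top degree gives
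$$\mathbb E_J[D^2\mid\mathcal F]\ge s!\,s^{-s}c_J^2\ge e^{-s}c_J^2.$$
By Jensen's inequality,
$$\mathbb E_J\big[D^{\beta m}\mathbf 1_{D\le\tau c_J}\mid\mathcal F\big]\le(\tau c_J)^{\beta m}\le(\tau e^{s/2})^{\beta m}\,\mathbb E_J\big[D^{\beta m}\mid\mathcal F\big].$$
Insert this in (6.4), and use (6.4) again with $\mathcal E$ the whole space. We obtain
$$\mathbb P_J(D\le\tau c_J)\le(\tau e^{s/2})^{\beta m}\le e^{-\varepsilon mn/3+o(mn)}.$$
We conclude by (6.3) and a union bound over $J$. ∎

### 6.3. Proof of Proposition 6.1

We may assume that $\rho\le\min(1,|\operatorname{Im}z_0|/2)$. Let $\chi(z):=\det(z-X)$. By the Schur complement formula,
$$\chi(z)=(z-b)\det(z-A)-v^{\mathsf T}\omega(z),\qquad\omega(z):=\det(z-A)\,(z-A)^{-1}u.$$
Denote by $\chi_\ell$ and $\omega_\ell$ the divided differences of $\chi$ and $\omega$ at the nodes $\zeta_1,\dots,\zeta_{\ell+1}$. Then $\chi_\ell+v^{\mathsf T}\omega_\ell$ does not depend on $v$.

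*The event imposes $m$ linear constraints on $v$.* In a suitable basis, $F$ is obtained from $X-z_0$ by deleting $m+1$ rows and one column. On the event of the proposition, interlacing and (1.1) therefore give
$$\Pi(z_0)\le\pi_{m+2}(X-z_0)\,\Pi'\le e^{o(n)}\Pi'.$$
When $\mathbb K=\mathbb R$ we have $|\chi(\bar z)|=|\chi(z)|$, so $\chi$ is also small near $\bar z_0$. Cauchy's formula on circles of radius $\rho$ around the nodes yields
$$|\chi_\ell|\le2\rho^{-\ell}e^{-\varepsilon n}\Pi(z_0)\le\tau:=e^{-\varepsilon n+o(n)}\Pi',\qquad m\le\ell<2m.\tag{6.5}$$

*The constraints are independent.* The divided difference of $(z-A)^{-1}u$ at $\zeta_1,\dots,\zeta_i$ equals $-y_i$. By the Leibniz rule, $\omega_\ell\in\mathcal Y_{\ell+1}$ for all $\ell$, and $\omega_\ell=\pm(\det B)\,y_{\ell+1}$ modulo $\mathcal Y_\ell$ for $\ell\ge m$.

Condition on $(A,u,b)$. Assume that $\Omega$ holds and that the events of Lemmas 6.3 and 6.4 do not. By Lemma 6.2,
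$$\operatorname{vol}(\omega_m,\dots,\omega_{2m-1})\ge\prod_{\ell=m}^{2m-1}D_\ell\operatorname{dist}(u,\mathcal Y_\ell)\ge\big(e^{-2\varepsilon n/3-o(n)}\Pi'\big)^m.$$
By the Cauchy–Binet formula, the matrix $(\omega_m,\dots,\omega_{2m-1})$ has an $m\times m$ submatrix $Q$, with row set $S$, such that $|\det Q|$ satisfies a lower bound of the same form.

Condition also on the coordinates of $v$ outside $S$. Then (6.5) confines $Q^{\mathsf T}v_S$ to a polydisc of radius $\tau$. The set of such $v_S\in\mathbb K^m$ has Lebesgue measure at most $\big((C\tau)^m/|\det Q|\big)^\beta$. This is clear for $\mathbb K=\mathbb C$. For $\mathbb K=\mathbb R$, the set lies in a translate of the ellipsoid
$$\{x\in\mathbb R^m:x^{\mathsf T}\operatorname{Re}(QQ^*)x\le4m\tau^2\},$$
and $\det\operatorname{Re}(QQ^*)\ge\det(QQ^*)$ by concavity of $\log\det$.

The conditional probability of (6.5) is thus at most
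$$\Gamma^m\big(e^{-\varepsilon n/3+o(n)}\big)^{\beta m}\le e^{-\varepsilon mn/3+o(mn)}.$$
Adding the probabilities in Lemmas 6.3 and 6.4 ends the proof. ∎

## 7. Proofs of Theorems 1.3 and 1.4 and of Lemma 1.5

Let $(\varphi_j)$ be a sequence in $C_c^\infty(\mathbb C)$ which is dense in the unit ball of $C_0(\mathbb C)$. The distance
$$\mathsf d(\mu,\nu):=\sum_j2^{-j}\Big|\int\varphi_j\,d(\mu-\nu)\Big|$$
metrises the weak topology on $\mathcal P(\mathbb C)$. We first combine the results of Sections 4, 5 and 6.

**Proposition 7.1.** *For every $\delta>0$,*
$$\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac1{n^2p}\log\mathbb P\big(\mathsf d(\mu_X,\mu_{W_n,\eta})>\delta\big)=-\infty.$$

*Proof.* For every $j$,
$$\int\varphi_j\,d(\mu_X-\mu_{W_n,\eta})=\frac1{2\pi}\int\Delta\varphi_j\,\big(U_X-\Phi_{W_n}(\cdot,\eta)\big).$$
So it suffices to show that $U_X-\Phi_{W_n}(\cdot,\eta)$ is small in $L^1$ on a fixed disc $\{|z|\le R\}$, with $R\ge1$.

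Fix $t>0$ and $\varepsilon\in(0,1)$. By Chernoff's inequality, $\mathbb P(\|X\|_{HS}^2>Kn)\le e^{-tn^2p}$ for some $K$. Let $\eta\le\min(1,\eta_0)$, with $\eta_0$ from Proposition 5.1, and let $\rho=\varepsilon\eta$. Cover $\{|z|\le R\}$ by $O(R^2/\rho^2)$ discs of radius $\rho$ with non-real centres.

Apply Propositions 4.1, 5.1 and 6.1 at each centre $z_0$. Outside an event of probability $e^{-(t-o(1))n^2p}$, we have $|U_X^\eta(z_0)-\Phi_{W_n}(z_0,\eta)|\le\varepsilon$, and there is $z_*$ with
$$|z_*-z_0|\le\rho,\qquad U_X(z_*)\ge U_X^\eta(z_0)-2\varepsilon.$$
Consider the disc of centre $z_*$ and radius $2\rho$, which contains the disc of centre $z_0$ and radius $\rho$. By subharmonicity, the mean of $U_X$ on it is at least $U_X(z_*)$. By the Lipschitz bound, $U_X^\eta\le U_X^\eta(z_0)+2\varepsilon$ on it. So the non-negative function $U_X^\eta-U_X$ has mean at most $4\varepsilon$ there.

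The Lipschitz bound also gives $|U_X^\eta-\Phi_{W_n}(\cdot,\eta)|\le2\varepsilon$ on $\{|z|\le R\}$. Summing over the centres,
$$\int_{|z|\le R}|U_X-\Phi_{W_n}(\cdot,\eta)|\le CR^2\varepsilon,$$
where $C$ is an absolute constant. Since $\varepsilon$ and $t$ are arbitrary, the claim follows. ∎

### 7.1. Proof of Theorem 1.3

We use the approximate contraction principle [DZ, Theorem 4.2.23]. Suppose that $\Phi_n$ satisfies a LDP with good rate function $\tilde H$. Suppose that continuous maps $f_\eta$, with values in a metric space, converge to a measurable map $f$ uniformly on the level sets of $\tilde H$. If $f_\eta(\Phi_n)$ are exponentially good approximations of $\mu_n$, then $\mu_n$ satisfies a LDP with good rate function $\mu\mapsto\inf\{\tilde H(\Phi):f(\Phi)=\mu\}$.

Take $f_\eta(\Phi_W):=\mu_{W,\eta}$ and $f(\Phi_W):=\mu_W$. The maps $f_\eta$ are continuous on $\mathcal X$ and converge pointwise to $f$. In view of Propositions 3.4 and 7.1, only the uniform convergence remains to be checked.

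Fix $t,\delta>0$. By Proposition 7.1, for all small enough $\eta$ and $\eta'$, the open set
$$O:=\{\Phi\in\mathcal X:\mathsf d(f_\eta(\Phi),f_{\eta'}(\Phi))>2\delta\}$$
satisfies $\limsup_n\frac1{n^2p}\log\mathbb P(\Phi_{W_n}\in O)<-t$. The lower bound of Proposition 3.4 then shows that $O$ does not meet $\{\tilde H\le t\}$. Letting $\eta'\to0$, we get $\mathsf d(f_\eta,f)\le2\delta$ on $\{\tilde H\le t\}$.

This proves the LDP, with rate function $I_L$. The map $f$ is continuous on the compact level sets of $\tilde H$, and the infimum defining $\tilde H$ is attained. Hence the infimum defining $I_L$ is attained when finite. ∎

### 7.2. Proof of Theorem 1.4

(1) Here $w$ is $\xi/M$ conditioned on $|\xi|\le M$, and $p=M^{-\alpha}$. The measures $M^\alpha\mathbb P(|\xi|/M\in dt)$ converge vaguely on $(0,\infty)$ to $\alpha t^{-1-\alpha}dt$, and $\mathbb E[|\xi|^2;|\xi|\le s]=O(s^{2-\alpha})$. This gives the formula for $L$. Moreover,
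$$\mathbb E|w|=O\big(M^{-\min(\alpha,1)}\log M\big)=o(\sqrt p),$$
so (A1) holds. The density of $w$ is $O(M^\beta)$.

For the rest of (A2), it suffices to prove that
$$\mathbb P(|w-a|>t)\ge c\min(pt^{-\alpha},1),\qquad a\in\mathbb K,\ 0<t\le1/6,$$
and to take $t=\lambda^{-1/2}/6$. Let $C_1$ be a large constant. There are three cases.

- If $tM\le C_1$, the probability is bounded below because $\xi$ has unbounded support.
- If $tM>C_1$ and $|a|>2t$, it is at least $\mathbb P(|w|\le t)\ge1/2$.
- If $tM>C_1$ and $|a|\le2t$, it is at least $\mathbb P(3tM<|\xi|\le6tM)\ge cpt^{-\alpha}$.

(2) Here $w=A_{11}\Xi_{11}+\sigma\sqrt p\,G_{11}$. Conditioning on $\Xi_{11}$ gives (A1), with the stated $L$. Conditionally on $A_{11}\Xi_{11}$, the variable $w$ has a density bounded by $Cp^{-\beta/2}$. Hence $\mathbb P(|w-a|>c\sqrt p)\ge1/2$ for all $a$, and
$$1-\mathbb Ee^{-\lambda|w-a|^2}\ge c'\min(p\lambda,1).$$
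This gives (A2). ∎

### 7.3. Proof of Lemma 1.5

Since $L$ is differentiable, $h_L$ vanishes only at $L'(0)$. This number is positive, by (A2) with $\lambda=1$ and $a=0$. As the infimum defining $I_L$ is attained, $I_L(\mu)=0$ if and only if $\mu=\mu_W$ for the constant kernel $W\equiv L'(0)$.

For this kernel, $Y_n^W$ is a multiple of a complex Ginibre matrix. By monotone convergence, $\lim_{\eta\downarrow0}\Phi_W(z,\eta)$ is the integral of the logarithm against the limiting singular value distribution of $Y_n^W-z$. This integral is the logarithmic potential of the uniform law on the disc of radius $\sqrt{L'(0)}$, see [BCh, Section 4]. ∎
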